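\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sS}{\mathsf S}
\newcommand{\sd}{\mathsf d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fe}{\mathfrak e}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{The optimal rate in the sharp interface limit\\ of a tumor growth model with fractional diffusion}
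\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the gradient-flow model for tumor growth of Rocca and Scala, in which diffusion is given by the power $s$ of the Neumann Laplacian. For every $s>1/2$ and in every dimension $d\ge2$, we show that the sharp interface problem has a unique local regular solution, and that all well-prepared diffuse solutions converge to it as long as it exists. Nothing is assumed about the regularity or the multiplicity of their limit. In terms of the interface thickness $\eps$, the error in the space-time $L^1$ norm is at most of order $\eps^{\min\{1,2s-1\}}$ plus the initial error, and this exponent is optimal for every $s$. For $s<1$ the proof rests on a nonlinear multiscale correction of the single layer potential.
\end{abstract}

\noindent{\bf AMS (MOS) subject classification:} 35B25, 35R11, 35R35, 82B24, 92B05.

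\section{Introduction}

In a diffuse interface model of tumor growth, the boundary of the tumor is a layer of small thickness $\eps$, across which a phase variable $u$ passes from $-1$ to $1$. The phase solves an equation of Cahn--Hilliard type, coupled with an equation for a nutrient $\sigma$ (cf.\ \cite{HZO}). Formal expansions predict a free boundary problem as $\eps\to0$ (cf.\ \cite{GLSS,Hil}). Rigorous results have been obtained in three ways: by compactness in a class of varifold solutions \cite{MR,RR}, following \cite{Ch}; by expansions for specially constructed data \cite{FTW}, following \cite{ABC}; and by $\Gamma$-convergence of gradient flows \cite{RS}, following \cite{SS,Le}.

More is known for the standard Cahn--Hilliard equation and its limit, the Mullins--Sekerka flow. Fischer, Hensel, Laux and Simon \cite{FHLS} proved weak-strong uniqueness for the limit flow in dimensions two and three. Recently Dong \cite{Do} proved convergence to a given smooth solution for all well-prepared data, with the optimal $L^1$ rate $\eps$, uniformly in time. Both works concern ordinary diffusion, where the limit chemical potential is Lipschitz continuous and harmonic in each phase.

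We study the system introduced by Rocca and Scala \cite{RS},
\begin{equation}\label{PDE}
\begin{cases}
\dot u+A^sv=2\sigma+u-v,\\
\dot\sigma+A^s\sigma=-(2\sigma+u-v),
\end{cases}
\end{equation}
\begin{equation}\label{defv}
v=-\eps\Delta u+\eps^{-1}W'(u),\qquad W(u)=(u^2-1)^2,
\end{equation}
where $A$ is minus the Neumann Laplacian in a smooth bounded domain $\Om\subset\R^d$. The diffuse and sharp interfacial energies are
\[
M^\eps(u)=\io\Big(\frac\eps2|\nabla u|^2+\frac{W(u)}\eps\Big),\qquad
M^0(\bar u)=2\gamma\,\mathcal H^{d-1}(\Gamma),\qquad \gamma=\frac12\int_{-1}^1\sqrt{2W}.
\]
The limit problem asks for a solution $(\bar u,\bar\sigma,\bar v)$ of \eqref{PDE} such that $\bar u=\pm1$ on the two sides $\Om^\pm(t)$ of a hypersurface $\Gamma(t)$, and
\begin{equation}\label{GT}
\bar v=\gamma\kappa\quad\text{on }\Gamma(t).
\end{equation}
Here $\kappa$ is the sum of the principal curvatures, positive when $\Om^+$ is a ball. This is a nonlocal geometric flow of order $2s+1$.

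The main theorem of \cite{RS} derives this problem for $d=3$, $s\ge1$ and well-prepared data. It assumes that the interface produced by the limit process is $C^3$ in space-time (hypothesis (HP2) there). It also needs the energy measures to converge with multiplicity one. This is assumed when $s\le3/2$ (HP1bis) and taken from \cite{RT} when $s>3/2$ (HP1). No rate is given.

We remove these hypotheses, cover all $s>1/2$ and $d\ge2$, and determine the rate. Set
\begin{gather*}
\alpha=\min\{1,2s-1\},\\
\cI_\eps=\|u^\eps_0-\bar u_0\|_{L^1}+|M^\eps(u_0^\eps)-M^0(\bar u_0)|+\|\sigma_0^\eps-\bar\sigma_0\|_{D(A^{s/2})}.
\end{gather*}
The results come in the following order.
\begin{itemize}
\item[Step 1] For smooth initial data the limit problem has a regular solution for a short time (Theorem \ref{local}).
\item[Step 2] This solution is unique. On every interval $[0,T]$ on which it exists,
\[
\|u^\eps-\bar u\|_{L^1(\Om\times(0,T))}+\sup_{[0,T]}|M^\eps(u^\eps)-M^0(\bar u)|\le C(\cI_\eps+\eps^\alpha).
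\]
We also obtain rates for $\sigma^\eps$ and $v^\eps$ in the strong norms considered in \cite{RS} (Theorem \ref{main}).
\item[Step 3] The exponent $\alpha$ cannot be improved. If $s<1$ and the data have the usual one-dimensional profile, the $L^1$ error is of exact order $\eps^{2s-1}$ whenever the interface moves. It is thus much larger than the thickness of the layer (Theorem \ref{optimal}).
\item[Step 4] For the less regular data of \cite{RS}, a $C^3$ limit interface automatically has multiplicity one. So (HP1) and (HP1bis) can be deleted from the theorem of \cite{RS} (Theorem \ref{HP2}).
\end{itemize}
The range of $s$ is the largest in which a regular interface can move. Indeed, every limit has $\partial_t\bar u\in L^2(0,T;H^{-s})$, and for $s\le1/2$ no nonzero element of $H^{-s}$ is supported on a smooth hypersurface. We do not treat contact with $\partial\Om$ or times after a singularity. Uniformly in time, we obtain for the phase in $L^1(\Om)$ only the square root of the bound in Step 2.

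Several ingredients are borrowed. The calibrated energy of Section \ref{energies} is that of Fischer, Laux and Simon \cite{FLS}. The use of a backward parabolic equation on $\Gamma$ to reach the sharp $L^1$ rate appears for $s=1$ in \cite{Do}, as do the height function and the elementary estimate \eqref{omega}. Comparison potentials adapted to the perturbed interface are used in \cite{FHLS,Do}.

The new difficulty is greatest for $s<1$, where $\bar v$ has a cusp of order $2s-1$ on $\Gamma$. Displacing the interface by $\delta$ changes $\bar v$ by $\delta^{2s-1}$ in the squared dissipation norm, which is too large for a Gronwall argument. We show that, after smoothing with a logistic kernel at any scale $\ell\ge\eps$, a phase field of small relative energy almost solves $\ell\partial_rZ=1-Z^2$ in the normal variable $r$. The right-hand side is a variational derivative. Summing over the scales turns the dangerous term into a total time derivative.

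\noindent{\bf Plan of the paper.} Section \ref{setting} collects the notation and the linear operators. Section \ref{energies} contains the estimates at a fixed time. Section \ref{existence} constructs the diffuse and the limit flows. In Section \ref{sharp} we state the hypotheses, build the correction, and prove the convergence results.

\section{Space setting and notation}\label{setting}

Throughout, $d\ge2$, $s>1/2$, $0<\eps\le1$ and $\mu=\alpha/2$. The $L^2$ norm is $\|\cdot\|$, and $C^a_*=B^a_{\infty,\infty}$ is the H\"older--Zygmund space. We use the standard pseudodifferential calculus \cite{Ta} and the semiclassical functional calculus on a closed manifold \cite{Zw}.

\paragraph{Functions of the Neumann Laplacian.} For $a\ge0$ let $H^a_n=D(A^{a/2})$, with dual $H_n^{-a}$. Put
\[
L=1+A^s,\qquad \|f\|_{\pm s}=\|L^{\pm1/2}f\|.
\]
On distributions supported in a fixed compact subset of $\Om$, these norms are equivalent to those of $H^{\pm s}(\R^d)$. An operator is \emph{smoothing} if it maps $H^{-j}_n$ to $H^j_n$ for all $j$. An operator \emph{of order $m$} in $\Om$ is the sum of a smoothing operator and a pseudodifferential operator of class $S^m_{1,0}$ whose kernel has compact support in $\Om\times\Om$. It lowers Sobolev and Zygmund regularity by $m$. If $m<0$, it is bounded on $L^p$ for $1\le p\le\infty$. A \emph{principal symbol} is homogeneous and determines the operator up to order $m-1$.

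\begin{lemma}\label{localize}
Let $a$ be bounded on $[0,\infty)$, with $|a^{(j)}(\lambda)|\le C_j\lambda^{m-j}$ for $\lambda\ge1$. Let $\tilde a$ be $a$ times a smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. If $\phi,\phi'\in C_c^\infty(\Om)$ and $\phi'=1$ near the support of $\phi$, then $a(\sqrt A)\phi-\phi'\tilde a(|D|)\phi$ is smoothing, uniformly for bounded families of such $a$.
\end{lemma}
\begin{proof}
This is the argument of \cite{CGT}. The operator $(a-\tilde a)(\sqrt A)$ is smoothing. Extend $\tilde a$ evenly and write it as $a_1+a_2$, where $\hat a_1$ has small support and $a_2$ is a Schwartz function. Then $a_2$ gives smoothing operators. By finite propagation speed for $\cos(t\sqrt A)$, we have $a_1(\sqrt A)\phi=\phi'a_1(|D|)\phi$.
\end{proof}

In particular, in the interior $L^{-1}$ has the principal symbol of $|D|^{-2s}$, because $4s\ge2s+1$.

\paragraph{Elimination of the nutrient.} Let $N=L+1-2L^{-1}\ge A^s$. By \eqref{PDE}, the function $\varsigma=\sigma+L^{-1}u$ solves $\dot\varsigma+N\varsigma=2(L^{-1}-L^{-2})u$. Hence \eqref{PDE} is equivalent to
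\begin{gather}
\sigma(t)=-L^{-1}u(t)+e^{-tN}(\sigma_0+L^{-1}u_0)+2\int_0^te^{-(t-t')N}(L^{-1}-L^{-2})u(t')\,dt',\label{sigma}\\
v=\Psi-L^{-1}\dot u,\qquad \Psi:=L^{-1}(u+2\sigma).\label{Psi}
\end{gather}
Lemma \ref{localize} applies to $e^{-tN}$ with $m=0$, uniformly in $t\ge0$.

\paragraph{Coordinates near an interface.} Let $\Gamma\subset\Om$ be a closed hypersurface separating $\Om^+$ from $\Om^-$, and let $\bar u=\pm1$ in $\Om^\pm$. Let $\nu$ be the unit normal pointing into $\Om^+$, $\sd$ the distance to $\Gamma$, and $r=\bar u\,\sd$. Then $\kappa=-\Delta r$ on $\Gamma$.

Parametrize $\Gamma$ by $X:\Sigma\to\Gamma$, where $\Sigma$ is a fixed closed Riemannian manifold with measure $dy$. Choose $r_0\le1/6$ so that $\Phi(y,r)=X(y)+r\nu(y)$ is a diffeomorphism of $\{|r|\le6r_0\}$ into $\Om$. We identify this tube with part of the product cylinder $\cZ=\Sigma\times\R$, and write $dx=J\,dy\,dr$ and $J_0=J(\cdot,0)$. The variables dual to $(y,r)$ are $(k,\varrho)$.

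Fix smooth even cutoffs $\zeta(r)$ and $\zeta_1(r)$, nonincreasing in $|r|$. They equal $1$ on $\{|r|\le r_0\}$ and $\{|r|\le3r_0\}$, and are supported in $\{|r|<2r_0\}$ and $\{|r|<4r_0\}$, respectively. Set $\xi=\zeta\nabla r$.

We argue as if $X$ were smooth. The operator bounds needed in Section \ref{sharp} involve finitely many derivatives of $X$. By approximation they hold for $X\in C^{k_0}$, for an integer $k_0=k_0(s,d)$ which we fix once and for all.

\begin{lemma}\label{conormal}
Let $\mathcal A$ have order $m$. If its principal symbol vanishes on the conormal bundle $\{r=0,\,k=0\}$, then $\mathcal A=A_0+\sum_iA_i\,Y_i\cdot\nabla$. If it vanishes there to second order, then $\mathcal A=A_0+\sum_{i,j}(Y_i\cdot\nabla)^*A_{ij}\,Y_j\cdot\nabla$. Here the $Y_i$ are finitely many compactly supported vector fields tangent to $\Gamma$, the operators $A_0,A_i$ have order $m-1$, and the $A_{ij}$ have order $m-2$.
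\end{lemma}
\begin{proof}
The symbols $k_i$ and $r\varrho$ of tangent fields are defining functions of the conormal bundle. Off that bundle some tangent field is elliptic. Factor the principal symbol by Taylor's formula and a conic partition of unity, and quantize.
\end{proof}

\paragraph{Single layer potentials.} Let $\delta_\Gamma=\delta(r)$ be the surface measure. For $f$ on $\Sigma$ and $|r|\le 4r_0$ put
\[
\sS f=L^{-1}(f\delta_\Gamma),\qquad S_rf=(J/J_0)\,\sS f(\cdot,r),\qquad S=S_0 .
\]

\begin{lemma}\label{layer}
\begin{itemize}
\item[(i)] $S$ is an invertible pseudodifferential operator on $\Gamma$, with principal symbol $c|k|^{1-2s}$, $c>0$.
\item[(ii)] The family $|r|^{-\mu}(S_r-S)$ is bounded among operators of order $1-2s+\mu$. Moreover $\|\sup_r|S_rf|\|_{L^2(\Sigma)}\le C\|f\|_{H^{1-2s}}$.
\item[(iii)] $\|\sS f\|_{L^\infty}\le C\|f\|_{L^\infty}$, and $|\sS f|\le C\|f\|_{C_*^{1-2s}}$ on $\{\sd\ge r_0\}$. If $s\ge1$, then $\|\nabla\sS f\|_{L^\infty}\le C\|f\|_{C^1}$.
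\end{itemize}
\end{lemma}
\begin{proof}
If $a\in S^{-2s}$ is the symbol of $L^{-1}$ in local coordinates, that of $S_r$ is
\[
\frac{J}{2\pi J_0}\int_\R e^{ir\varrho}a(y,r,k,\varrho)\,d\varrho .
\]
This gives the principal symbol of $S$. Since $S$ is elliptic and symmetric and $\int_\Gamma fSf=\|f\delta_\Gamma\|_{-s}^2$, it is invertible.

The first claim in (ii) follows from $|e^{ir\varrho}-1|\le2|r\varrho|^\mu$ and $\mu<2s-1$. It bounds the kernel of $S_rS^{-1}$ off the diagonal by $C|r|^\mu|y-y'|^{1-d-\mu}$. Integration by parts in $\varrho$ shows that $r^jS_rS^{-1}$ is bounded in order $-j$ for every $j\ge0$, so the kernel is also bounded by $C|r|^{1-d}$. Thus $|S_rf|$ is dominated by the Hardy--Littlewood maximal function of $Sf$, which proves (ii).

For bounded $f$ we have $f\delta_\Gamma\in C_*^{-1}$, hence $\sS f\in C_*^{2s-1}$. Together with pseudolocality this proves (iii), except for the gradient bound when $s=1$. That is the classical estimate for a single layer with H\"older density.
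\end{proof}

\paragraph{Smoothing on the cylinder.} For $0<\ell\le1$ let $Q_\ell$ be convolution in $r$ with $\rho_\ell=\ell^{-1}\rho(\cdot/\ell)$, where $\rho=\frac12\tanh'$. Set
\[
T_\ell=e^{\ell^2\Delta_\Sigma},\qquad P_\ell=Q_\ell T_\ell,\qquad \bar U=\sgn r,\qquad \bar Z_\ell=P_\ell\bar U=\tanh(r/\ell).
\]
These are symmetric Markov operators, and $|\ell\partial_rP_\ell w|\le2P_\ell|w|$. For $\phi\in C^1(\Sigma)$, the heat kernel bounds give
\begin{equation}\label{comm}
\|T_\ell\phi-\phi\|_{L^\infty}+\|[T_\ell,\phi]\|_{L^p\to L^p}\le C\ell\|\phi\|_{C^1},\qquad1\le p\le\infty .
\end{equation}
The spectral theorem gives $\int_0^1\ell^{2s-1}\|P_\ell w\|^2d\ell\le C\|w\|^2_{H^{-s}(\cZ)}$. By duality,
\begin{equation}\label{square}
\Big\|\int_0^1\ell^{2s-1}P_\ell w_\ell\,d\ell\Big\|_{H^s(\cZ)}^2\le C\int_0^1\ell^{2s-1}\|w_\ell\|^2\,d\ell .
\end{equation}
Let $\beta$ be smooth with compact support. The local symbol of $P_\ell\beta P_\ell$ is $\beta\hat\rho(\ell\varrho)^2e^{-2\ell^2|k|^2}$ plus $\ell$ times a bounded family of Schwartz functions of $(\ell k,\ell\varrho)$. Therefore
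\[
\mathcal K_\beta=\int_0^1\ell^{2s-1}P_\ell\,\beta\,P_\ell\,d\ell
\]
is pseudodifferential of order $-2s$. Its principal symbol is
\begin{equation}\label{symbol}
\beta\int_0^\infty\ell^{2s-1}\hat\rho(\ell\varrho)^2e^{-2\ell^2|k|^2}d\ell=c_s\beta\,|\varrho|^{-2s}\big(1+O(|k|^2/\varrho^2)\big),\qquad c_s>0 .
\end{equation}

The choice of $\rho$ is explained by the following logistic analogue of a Gaussian inequality of Bakry and Ledoux \cite{BL}:
\begin{equation}\label{logistic}
\ell|\partial_rP_\ell w|\le1-(P_\ell w)^2\qquad\text{if }|w|\le1,
\end{equation}
with equality for $w=\bar U$. To prove it, fix $(y,r)$ and let $g(\theta)=T_\ell w(y,r+\ell\operatorname{artanh}\theta)$. Then $z:=P_\ell w=\frac12\int_{-1}^1g\,d\theta$, and
\[
\ell\partial_rP_\ell w=\int_{-1}^1\theta g\,d\theta=\int_{-1}^1(\theta+z)g\,d\theta-2z^2\le\int_{-1}^1|\theta+z|\,d\theta-2z^2=1-z^2 .
\]
The same argument applies to $-w$.

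\section{Energies and preliminary estimates}\label{energies}

In this section $\Gamma$ is fixed and $u$ is any function with $M^\eps(u)\le K$. Constants may depend on $K$. Let $\hat u$ be the truncation of $u$ to $[-1,1]$, and put
\[
e=u-\bar u,\qquad \chi=\tfrac12(3\hat u-\hat u^3),\qquad\omega=\sqrt{2W(u)} .
\]
Then $\gamma\nabla\chi=\omega\nabla\hat u$, and
\begin{equation}\label{pointwise}
|u-\chi|+|u-\chi|^2\le C\omega,\quad 1-|\chi|\le C\min\{\omega,\omega^2\},\quad|\chi-\bar u|\le\tfrac32|e| .
\end{equation}
Since $\|\omega\|^2\le C\eps$ and $\|\nabla u\|^2\le C/\eps$, interpolation gives
\begin{equation}\label{uchi}
\|u-\chi\|_{H^\theta}^2\le C\eps^{1-2\theta},\qquad0\le\theta\le1 .
\end{equation}
Let $\fm$ be the density of $M^\eps(u)$, and set
\[
p=\eps^{1/2}\nabla u,\qquad q=\eps^{-1/2}\omega\,1_{\{|u|<1\}}\,\xi,\qquad\fg=\fm-p\cdot q=\fm-\gamma\,\xi\cdot\nabla\chi .
\]
Completing squares, we find
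\begin{equation}\label{squares}
\fg\ge\tfrac12|p-q|^2,\qquad\fg\ge\gamma(|\nabla\chi|-\xi\cdot\nabla\chi),\qquad\fg\ge\tfrac1{2\eps}(\omega-\eps\,\xi\cdot\nabla\hat u)^2 .
\end{equation}

Let $\alpha'=1$ if $s\ge1$. If $s<1$ let $\alpha'=\alpha/s$, so that $\alpha<\alpha'<1$. Our error functionals are
\begin{gather}
\cG=\io\fg=M^\eps(u)-M^0(\bar u)+\gamma\io(\chi-\bar u)\dv\xi,\label{defG}\\
\cV=\io\sd\,|\chi-\bar u|+\eps^{\alpha'},\qquad\cR=\cG+\cV,\qquad\cE=\cR+\|e\|_{L^1}.\notag
\end{gather}
Thus $\eps\le\cV\le\cR\le\cE\le C$. For a small displacement of the interface, $\cR$ is quadratic and $\cE$ is linear. The displacement itself is measured by the height
\[
h(y)=\int_\R\zeta\,(\chi-\bar u)\,dr=\int_\R\zeta\chi\,dr .
\]

\begin{lemma}\label{basic}
We have
\begin{gather}
\io\sd^2\fm\le C\cR,\qquad\io\sd\,\fm+\int_{\{|r|<4r_0\}}|r|^{1/2}|\nabla_y\chi|\le C\cE,\label{moments}\\
\|\omega\|_{L^1}+\Big\|\int_\R\zeta\omega\,dr\Big\|_{L^2(\Sigma)}\le C\sqrt{\eps\cR},\label{omega}\\
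\|e\|^2+\|e\|_{L^3}^3\le C\cE,\qquad\|e\|_{L^1}^2\le C\cR.\label{eLp}
\end{gather}
For Lipschitz $\phi$, both $\io\phi e$ and $\io\phi(\chi-\bar u)$ differ from $\int_\Gamma\phi h$ by at most $C\|\phi\|_{W^{1,\infty}}\sqrt{\cV\cR}$.
\end{lemma}
\begin{proof}
For $j=1,2$ we have $\io\sd^j\fm=\io\sd^j\fg-\gamma\io(\chi-\bar u)\dv(\sd^j\xi)$. Since $q$ is parallel to $\nabla r$, \eqref{squares} gives $|\nabla_y\chi|\le C\sqrt{\fm\fg}$. These two facts prove \eqref{moments}.

By \eqref{squares}, $\omega=\eps\,\xi\cdot\nabla\hat u+\omega_0$ with $\|\omega_0\|^2\le2\eps\cG$. Integrating the first summand by parts, in $\Om$ or along a normal line, gives \eqref{omega}.

For \eqref{eLp} use $e^2+|e|^3\le C(|e|+\omega^2)$, and $\|\chi-\bar u\|_{L^1}\le C\delta+\cV/\delta$ for every $\delta>0$. The last claim follows from \eqref{omega} and $|\phi-\zeta\phi(y,0)J_0/J|\le C\|\phi\|_{W^{1,\infty}}\sd$.
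\end{proof}

\begin{lemma}\label{stress}
Suppose that $u\in H^2$ and that $v$, given by \eqref{defv}, is in $L^2$. For $f\in C^2(\Sigma)$,
\begin{equation}\label{stressf}
\Big|\io v\,f\xi\cdot\nabla u-2\gamma\int_\Gamma\kappa f+\gamma\int_\Gamma h\,\Delta_\Gamma f\Big|\le C\|f\|_{C^1}\cE .
\end{equation}
If $Y\in C_c^2(\Om;\R^d)$ and $Y\cdot\nabla r$ is independent of $r$ for $|r|\le r_0$, then
\begin{equation}\label{stressB}
\Big|\io v\,Y\cdot\nabla u-2\gamma\int_\Gamma\kappa\,Y\cdot\nu\Big|\le C\|Y\|_{C^2}\cE .
\end{equation}
\end{lemma}
\begin{proof}
We have $v\nabla u=\dv(\fm I-p\otimes p)$ and
\[
p\otimes p=(p-q)\otimes(p-q)+p\otimes q+q\otimes p-q\otimes q .
\]
For the fields in question, including $Y=f\xi$, the term $\nabla Y:q\otimes q$ vanishes on $\{|r|\le r_0\}$. So \eqref{squares} and \eqref{moments} give
\[
\io v\,Y\cdot\nabla u=-\gamma\io\big[\xi\dv Y-(\nabla Y+\nabla Y^T)\xi\big]\cdot\nabla\chi+O(\|Y\|_{C^1}\cR).
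\]
Replacing $\chi$ by $\bar u$ costs $C\|Y\|_{C^2}\|e\|_{L^1}$. The main term becomes $-2\gamma\int_\Gamma\dv_\Gamma Y$, which proves \eqref{stressB}.

If $Y=f\xi$, the bracket equals $f\Delta r\,\nabla r-\nabla f$ on $\{|r|\le r_0\}$. Since $\int_{\{\sd\ge r_0\}}|\nabla\chi|\le C\cR$, we may replace it by $\zeta$ times this field. Integration by parts in $r$ shows that the first part contributes $2\gamma\int_\Gamma\kappa f+O(\|f\|_{L^\infty}\cE)$. In the second part we freeze the metric and the Jacobian at $r=0$, at the cost $C\|f\|_{C^1}\io\sd\,\fm$. What remains is $\gamma\int_\Gamma\nabla_\Gamma f\cdot\nabla_\Gamma h$.
\end{proof}

We extend $u$ and $\chi$ to the cylinder by
\[
U=\bar U+\zeta_1e,\qquad\chi_1=\bar U+\zeta_1(\chi-\bar u).
\]
For $w\in BV_{\rm loc}(\cZ)$ let $\fe_w$ be the nonnegative measure $|\nabla w|-\partial_rw$, computed in the product metric. For $\lambda\ge1$ one has $\sqrt{a^2+\lambda b^2}-a\le\lambda(\sqrt{a^2+b^2}-a)$. Hence a change of the tangential metric changes $\fe_w$ by a bounded factor. Using \eqref{squares} for $|r|\le r_0$ and \eqref{moments} elsewhere, we get
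\begin{equation}\label{excess}
\fe_{\chi_1}(\cZ)\le C\cR .
\end{equation}

\begin{lemma}\label{heat}
Let $|w|\le1$. Let $\phi(r)\ge0$ be smooth, with $\int\phi\le1$ and $\int|\phi'|\le2/\ell$. Then $g=\int\phi w\,dr$ satisfies
\[
\|g\|_{L^2(\Sigma)}^2-\|T_\ell g\|^2_{L^2(\Sigma)}\le C\ell\int_\cZ\phi\,d\fe_w .
\]
\end{lemma}
\begin{proof}
The left-hand side is $2\int_0^{\ell^2}n(t)\,dt$, where $n(t)=\|\nabla e^{t\Delta_\Sigma}g\|^2$. Let $b$ be a vector field on $\Sigma$ with $|b|\le1$. Since $(b,\sqrt{1-|b|^2})$ is a unit vector,
\[
b\cdot\nabla_yw\le\fe_w+\big(1-\sqrt{1-|b|^2}\big)\partial_rw .
\]
Multiplying by $\phi$ and integrating by parts in $r$ gives
\[
\int_\Sigma b\cdot\nabla g\le\int_\cZ\phi\,d\fe_w+2\ell^{-1}\|b\|^2 .
\]
Take $b=c\sqrt t\,\nabla e^{2t\Delta_\Sigma}g$, with $c\le1/4$ small enough that $|b|\le1$. The left-hand side is then $c\sqrt t\,n(t)$, while $\|b\|^2\le c^2t\,n(t)$. For $t\le\ell^2$ we obtain $n(t)\le Ct^{-1/2}\int\phi\,d\fe_w$. Integrate in $t$.
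\end{proof}

\begin{lemma}\label{height}
We have $\|e\|_{L^1}\le C(\|h\|_{L^1}+\cR)$. For every $\delta>0$,
\begin{equation}\label{interp}
\cV\le\delta\cR+C_\delta\big(\|e\|_{-s}^2+\eps^{\alpha'}\big).
\end{equation}
\end{lemma}
\begin{proof}
Call $y$ bad if $\int_{|r|<2r_0}(\partial_r\chi)_-\,dr\ge1$. By \eqref{excess} the bad set has measure at most $C\cR$. On any other line there is $a$ such that $\chi\le1/2$ for $r<a$ and $\chi\ge-1/2$ for $r>a$. Hence $|\chi-\sgn(r-a)|\le3(1-|\chi|)$ there. With $n(y)=\int_{|r|<2r_0}(1-|\chi|)\,dr$ we get $2\min\{|a|,r_0\}\le|h|+3n$, and so
\[
\int_{|r|<r_0}|\chi-\bar u|\,dr\le|h|+Cn,\qquad\int_{|r|<r_0}|r|\,|\chi-\bar u|\,dr\le h^2+Cn .
\]
Since $\int_\Sigma n\le C\eps$, the first claim follows from \eqref{omega} and the definition of $\cV$.

Let $\delta<r_0$. The region $\{\sd<\delta\}$ contributes at most $C(\|h\|^2+\eps+\delta^2\cR)$ to $\cV$. By Lemma \ref{heat} and \eqref{uchi},
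\[
\|h\|^2\le C\delta\cR+\|T_\delta h\|^2\le C\delta\cR+C_\delta(\|e\|_{-s}^2+\eps).
\]
On $\{\sd\ge\delta\}$ use $|\chi-\bar u|\le|\chi-\bar u|^{d/(d-1)}+1-|\chi|$. The $W^{1,1}$ norm of $\chi-\bar u$ on $\{\sd>\delta/2\}$ is at most $C_\delta\cR$. The Sobolev inequality therefore gives
\[
\cV\le C\delta\cR+C_\delta\big(\cR^{d/(d-1)}+\|e\|_{-s}^2+\eps^{\alpha'}\big).
\]
After renaming $\delta$, this proves \eqref{interp} when $\cR$ is below some $c_\delta>0$. Otherwise, test $\chi-\bar u$ with a smooth truncation of $r$. This gives $\cV\le C(\|e\|_{-s}+\sqrt\eps)+\eps^{\alpha'}$, and Young's inequality bounds the right-hand side by $\delta c_\delta+C'_\delta(\|e\|^2_{-s}+\eps^{\alpha'})$.
\end{proof}

The remaining two lemmas are needed only for $s<1$.

\begin{lemma}\label{tangent}
Let $s<1$. If $Y$ is a $C^1$ field tangent to $\Gamma$ and supported in a fixed compact subset of $\Om$, then $\|Y\cdot\nabla u\|_{-s}^2\le C\|Y\|_{C^1}^2\cR$.
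\end{lemma}
\begin{proof}
Assume $\|Y\|_{C^1}\le1$ and put $\mathfrak r=\fg+\sd^2\fm$, so that $\io\mathfrak r\le C\cR$. Since $|Y\cdot\xi|\le C\sd$, we have $|Y\cdot p|^2\le C\mathfrak r$, and hence $|Y\cdot\nabla\chi|^2\le C\fm\mathfrak r$.

Let $\phi_\ell$ be a standard mollifier in $\R^d$, with $\ell\le\ell_0$ small. Put $F_\ell=\phi_\ell*(Y\cdot\nabla\chi)$ and $a=\phi_\ell*\mathfrak r$. Because $|\chi|\le1$, we have $|F_\ell|\le C/\ell$ and $\phi_\ell*\fm\le a+C/\ell$. Thus
\[
F_\ell^2\le C\min\{\ell^{-2},\,a(a+\ell^{-1})\}\le Ca/\ell .
\]
It follows that $\|Y\cdot\nabla\chi\|_{-s}^2\le C\int_0^{\ell_0}\ell^{2s-1}\|F_\ell\|^2d\ell\le C\cR$.

The squared norm of $Y\cdot\nabla(u-\chi)$ is at most $C\eps$ in $H^{-1}$ and at most $C\cR/\eps$ in $L^2$. In $H^{-s}$ it is therefore at most $C\eps^\alpha\cR^{1-s}$. This is at most $C\cR$, because $\cR\ge\eps^{\alpha/s}$.
\end{proof}

Define
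\[
Z_\ell=P_\ell U,\qquad R_\ell=1-Z_\ell^2-\ell\partial_rZ_\ell,\qquad\cZ_0=\{|r|<2r_0\}.
\]

\begin{lemma}\label{residual}
For $0<\ell\le1$ we have $\|\partial_rZ_\ell\|^2\le C/\max\{\ell,\eps\}$. For $\eps\le\ell\le1$,
\begin{align}
\int_{\cZ_0}\big(R_\ell^2+|R_\ell\,\ell\partial_rZ_\ell|\big)&\le C(\ell\cR+\eps),\label{R2}\\
\int_{\cZ_0}|Z_\ell R_\ell|&\le C\big(\ell^{1/2}\cV^{1/4}\cR^{3/4}+\sqrt{\eps\cR}\big).\label{R1}
\end{align}
\end{lemma}
\begin{proof}
We have $\|\partial_rU\|^2\le C/\eps$. The function $\partial_rP_\ell\chi_1$ is bounded by $C$ in $L^1$ and by $C/\ell$ in $L^\infty$. Also $\|\partial_rP_\ell(U-\chi_1)\|^2\le C\eps/\ell^2$. This proves the first claim. The same argument gives $\|P_\ell(\zeta\partial_r\hat u)\|^2\le C/\ell$. Let $m_\ell=P_\ell(\omega1_{\{|r|<4r_0\}})$. The decomposition $\omega=\eps\zeta\partial_r\hat u+\omega_0$ and \eqref{omega} yield
\begin{equation}\label{mell}
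\|m_\ell\|\le C\big(\eps\ell^{-1/2}+\sqrt{\eps\cR}\big),\qquad\|m_\ell\|_{L^1}\le C\sqrt{\eps\cR}.
\end{equation}

By the coarea formula and \eqref{excess}, there is $c\in(-\frac12,\frac12)$ such that $w=\sgn(\chi_1-c)$ satisfies $\fe_w(\cZ)\le C\cR$. Moreover $|w-\chi_1|\le3(1-|\chi_1|)$ and $|w-\bar U|\le4|\chi_1-\bar U|$. Put $Z'=P_\ell w$ and $R'=1-Z'^2-\ell\partial_rZ'$. By \eqref{logistic}, $0\le R'\le2$. We claim that
\begin{equation}\label{Rsharp}
\int_\cZ R'\le C\min\{\ell\cR,\cV/\ell\}.
\end{equation}
Since $w=\pm1$, on each normal line
\[
1-(Q_\ell w)^2(r)=\iint\rho_\ell(a)\rho_\ell(b)\,|w(r-a)-w(r-b)|\,da\,db .
\]
The case $w=\bar U$ shows that $\iint\rho_\ell(a)\rho_\ell(b)|a-b|\,da\,db=\ell$. Hence $\int_\cZ(1-(Q_\ell w)^2)\le\ell\int_\cZ|\partial_rw|$. Apply Lemma \ref{heat} with $\phi=\rho_\ell(\cdot-r)$ and integrate in $r$. This gives $\int_\cZ((Q_\ell w)^2-Z'^2)\le C\ell\,\fe_w(\cZ)$. Since $\int\partial_rZ'=\int\partial_rw$, the first bound in \eqref{Rsharp} follows. For the second, $|Q_\ell\bar Z_\ell|\le|r|/\ell$ gives
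\[
\int_\cZ R'=\int_\cZ(\bar Z_\ell^2-Z'^2)\le2\int_\cZ\bar Z_\ell(\bar Z_\ell-Z')=2\int_\cZ(Q_\ell\bar Z_\ell)(\bar U-w)\le C\cV/\ell .
\]

Finally, \eqref{pointwise} gives $|U-w|+|U-w|^2\le C(\omega1_{\{|r|<4r_0\}}+\omega')$, where $\omega'=|\chi-\bar u|1_{\{3r_0<|r|<4r_0\}}$. Consequently
\[
|R_\ell|\le C(a_\ell+m_\ell),\quad a_\ell:=R'+P_\ell\omega',\qquad|Z_\ell|+\ell|\partial_rZ_\ell|\le C(1+m_\ell).
\]
Since $\int_{\cZ_0}P_\ell\omega'\le Ce^{-r_0/\ell}\cV$, the bounded function $a_\ell$ satisfies \eqref{Rsharp} on $\cZ_0$. The left-hand side of \eqref{R2} is thus at most $C(\ell\cR+\|m_\ell\|^2+\ell^{1/2}\|m_\ell\|)$. That of \eqref{R1} is at most $C(\int_{\cZ_0} a_\ell+\|m_\ell\|_{L^1}+\|m_\ell\|^2)$. Now use \eqref{mell} and $\min\{\ell\cR,\cV/\ell\}\le\ell^{1/2}\cV^{1/4}\cR^{3/4}$.
\end{proof}

\section{Existence of the approximate and limit flows}\label{existence}

For $d=3$ and $s\ge1$, solutions with $\eps>0$ are constructed in \cite{RS}. We need the following version.

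\begin{prop}\label{diffuse}
Let $M^\eps(u_0)+\|\sigma_0\|_s\le K$. Then \eqref{PDE}--\eqref{defv} has a unique solution with $u\in H^1(0,T;H^{-s}_n)\cap L^2(0,T;H^2_n)$ and $v\in L^2(0,T;H_n^s)$. The function $M^\eps(u)$ is absolutely continuous, with derivative $\langle\dot u,v\rangle$, and
\begin{equation}\label{apriori}
\sup_{[0,T]}M^\eps(u)+\int_0^T\big(\|v\|_s^2+\|\dot u\|_{-s}^2\big)\le C(K,T).
\end{equation}
\end{prop}
\begin{proof}
On $H^{-s}_n$ the functional $M^\eps$ is lower semicontinuous. It becomes convex after adding $C_\eps\|u\|_{-s}^2$, and its subdifferential is $Lv$. In the variables $(u,\varsigma)\in H_n^{-s}\times H_n^{-s}$ the system is therefore a Lipschitz perturbation of a convex gradient flow. Existence, uniqueness and the chain rule follow from \cite[Chapter III]{Br}. Since $u\mapsto u^3$ is monotone, $v\in L^2$ implies $u^3\in L^2$ and $u\in H^2_n$. Finally, by \eqref{sigma},
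\[
\frac d{dt}M^\eps(u)+\frac12\|v\|_s^2\le\frac12\|u+2\sigma\|^2\le C\Big(1+\sup_{[0,t]}M^\eps(u)\Big),
\]
and Gronwall's lemma gives \eqref{apriori}.
\end{proof}

Let $\Gamma(t)=X(t,\Sigma)\subset\Om$, where $X\in W^{1,\infty}(0,T;C^{k_0})$ is a family of embeddings with $\partial_tX=V\nu$. Then $\partial_t\bar u=-2V\delta_\Gamma$. Given $\bar\sigma_0$, define $\bar\sigma$, $\bar\Psi$ and $\bar v=\bar\Psi+2\sS V$ by \eqref{sigma}--\eqref{Psi}. We call this a \emph{regular solution} if \eqref{GT} holds, that is,
\begin{equation}\label{limit}
\bar\Psi+2SV=\gamma\kappa\quad\text{on }\Gamma(t),\quad\text{for a.e. }t .
\end{equation}
The principal part of the linearized problem is $\Lambda=-\frac\gamma2S^{-1}\Delta_\Gamma$. The next lemma is a maximal regularity statement of the type in \cite{DG}.

\begin{lemma}\label{maxreg}
The problem $\dot f+\Lambda f=F$, $f(0)=0$, has a unique solution, and
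\begin{align*}
\|\dot f\|_{L^\infty C_*^a}+\|f\|_{L^\infty C_*^{a+2s+1}}&\le C\|F\|_{L^\infty C_*^a},\\
\|\dot f\|_{L^2H^a}+\|f\|_{L^2H^{a+2s+1}}&\le C\|F\|_{L^2H^a}.
\end{align*}
This holds for all $a\in\R$ if $\Gamma$ is smooth and fixed, and for $a\in\{1-2s,3\}$ if $\Gamma(t)$ is a family as above. The constant stays bounded as $T\to0$.
\end{lemma}
\begin{proof}
By Lemma \ref{layer}, $\Lambda$ equals $\Lambda_0=c(1-\Delta_\Gamma)^{s+1/2}$ up to an operator of order $2s$. For fixed $\Gamma$, on the $j$-th spectral Littlewood--Paley block the operator $e^{-t\Lambda_0}$ has norm at most $C\exp(-c't2^{j(2s+1)})$, in $L^\infty$ and in $L^2$. Duhamel's formula gives both estimates for $\Lambda_0$. On a short interval starting at $t_0$, the difference $\Lambda(t)-\Lambda_0(t_0)$ is a small perturbation. For its top order part this follows from continuity in $t$, and for the rest from interpolation. Conclude by a Neumann series on finitely many such intervals.
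\end{proof}

In the next lemma $\Sigma=\Gamma_0$ is smooth, and $X_*f$ is the push-forward of $f\,dy$.

\begin{lemma}\label{kernel}
Let $a$ be a symbol on $\R^d$ of order $-\lambda<-1$ that vanishes near $0$. Let $0\le t\le1$, and let $m,j\ge1$ be integers. Let $X,X'$ be bounded in $C^{m+j}$ and $C^1$-close to the identity, with $\|X-X'\|_{C^m}\le Ct$. Then
\[
f\mapsto\big(a(D)e^{-tN(D)}X'_*f\big)\circ X
\]
is bounded from $C^m$ to $C_*^{m+\theta}$ whenever $0<\theta\le\lambda-1$ and $\theta<j$. Here $N(D)$ is the whole-space analogue of $N$. If $t=0$ and $X'=X$, this operator is a Lipschitz function of $X\in C^{m+j}$.
\end{lemma}
\begin{proof}
The dyadic piece at frequency $1/\ell$ has kernel $K_\ell(X(x)-X'(y))$. Since $2s\ge1$, for all $i$ and $n$,
\[
|\nabla^iK_\ell(z)|\le C\ell^{\lambda-d-i}\big(1+(|z|+t)/\ell\big)^{-n}.
\]
Also $|x-y|\le C(|X(x)-X'(y)|+t)$.

Differentiate $m$ times along vector fields on $\Sigma$. Each time, write $\partial_x=(\partial_x+\partial_y)-\partial_y$ and move $\partial_y$ onto $f$. Every derivative falling on $K_\ell$ then comes with a factor $\partial^iX(x)-\partial^iX'(y)=O(|x-y|+t)$, $i\le m$, and costs nothing. Each of the next $j$ derivatives in $x$ costs at most $1/\ell$. Integration in $y$ gives $\ell^{d-1}$. So the piece maps $C^m$ to $C^{m+i}$ with norm at most $C\ell^{\lambda-1-i}$, for $0\le i\le j$. Summation over dyadic $\ell$ proves the first claim.

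If $X'=X$, a variation $\delta X$ adds one derivative of $K_\ell$ and the factor $\delta X(x)-\delta X(y)$. The same count applies.
\end{proof}

\begin{theorem}\label{local}
Let $\Gamma_0\subset\Om$ be a smooth closed interface and $\bar\sigma_0\in\bigcap_jH_n^j$. Then a regular solution with these data exists on some interval $[0,T]$, $T>0$.
\end{theorem}
\begin{proof}
As in the classical case $s=1$ (cf.\ \cite{ES}), we look for a normal graph $X_\eta=y+\eta\nu$ over $\Sigma=\Gamma_0$. Let $J_\eta=J(y,\eta(y))$ and $S[\eta]f=(L^{-1}X_{\eta*}f)\circ X_\eta$. Then $\partial_t\bar u=-2X_{\eta*}(J_\eta\dot\eta)$. With $\Lambda$ computed on $\Gamma_0$, equation \eqref{limit} becomes
\begin{equation}\label{fixed}
\dot\eta+\Lambda\eta=\mathcal F(\eta):=\Lambda\eta+\frac1{2J_\eta}S[\eta]^{-1}\big(\gamma\kappa(\eta)-\bar\Psi\circ X_\eta\big),\qquad\eta(0)=0 .
\end{equation}
Fix an integer $m\ge k_0+2$ and let $n=\lfloor2s\rfloor+1$. Put
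\[
E_0=C_*^{m+1/2},\qquad E'=C_*^{m+2s-1/2},\qquad E_1=C_*^{m+2s+3/2}.
\]
Let $\mathbb E$ be the space of $\eta\in L^\infty(0,T;E_1)$ with $\dot\eta\in L^\infty(0,T;E_0)$ and $\eta(0)=0$. By interpolation, for some $\theta>0$,
\begin{equation}\label{small}
\|\eta\|_{L^\infty C^{m+n}}+\|\nabla\eta\|_{L^\infty E'}\le CT^\theta\|\eta\|_{\mathbb E}.
\end{equation}
We work in a fixed ball of $\mathbb E$, with $T$ small. By Lemma \ref{localize} we may replace functions of $A$ by Fourier multipliers. The smoothing remainders and the term containing $\bar\sigma_0$ are Lipschitz from $L^\infty C^{m+n}$ to $L^\infty E'$.

Apply Lemma \ref{kernel} with $\lambda=2s$ and $j=n-1$, at the levels $m$ and $m+1$, and interpolate. This shows that $\eta\mapsto S[\eta]$ is Lipschitz from a neighborhood of $0$ in $C^{m+n}$ to $\mathcal L(E_0,E')$. Since $S[0]$ is invertible, $S[\eta]^{-1}$ exists and is Lipschitz in $\eta$ as well.

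Next consider $\bar\Psi\circ X_\eta$. A multiplier applied to $\bar u$ can be written as a multiplier of one order less applied to $\nabla\bar u$. The latter is a layer whose density is a smooth function of $(y,\eta,\nabla\eta)$. By \eqref{sigma} there are two kinds of terms.
\begin{itemize}
\item[-] The term containing $\bar u(t)$ has $\lambda=2s+1$ and $X'=X$. The last claim of Lemma \ref{kernel} applies with $j=n$.
\item[-] The terms containing $\bar u(t')$, $0\le t'<t$, have $\lambda=4s+1$ and the factor $e^{-(t-t')N}$. Moreover $\|X_\eta(t)-X_\eta(t')\|_{C^m}\le C(t-t')$. Varying either embedding gives an operator of the same kind with $\lambda=4s$, multiplied on the left or on the right by the variation. Since $\min\{4s-1,n\}>2s$, it still maps $C^m$ to $E'$.
\end{itemize}
Hence $\bar\Psi\circ X_\eta\in L^\infty E'$ is Lipschitz on our ball with respect to the norm of $L^\infty C^{m+n}$.

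Finally, $\kappa(\eta)=a(y,\eta,\nabla\eta):\nabla^2\eta+a_0(y,\eta,\nabla\eta)$, and the principal part at $\eta=0$ is $\Delta_\Sigma\eta$. This part cancels $\Lambda\eta$ in \eqref{fixed}. By \eqref{small}, $\mathcal F$ is Lipschitz from the ball to $L^\infty E_0$ with constant $O(T^\theta)$, and $\mathcal F(0)$ is bounded independently of $T$. Lemma \ref{maxreg} and the contraction principle solve \eqref{fixed}. Composing $X_\eta$ with the flow of a tangential vector field makes the velocity normal.
\end{proof}

\section{The sharp interface limit}\label{sharp}

\subsection{Hypotheses}

Except in Theorem \ref{HP2}, we assume only the following.
\begin{itemize}
\item[(H1)] $\Gamma_0\subset\Om$ is a smooth closed interface and $\bar\sigma_0\in\bigcap_jH^j_n$.
\item[(H2)] $\cI_\eps\le K$ for some constant $K$.
\end{itemize}
The total energy in \cite{RS} is $M^\eps(u)+\io(\sigma u+\frac32\sigma^2)+\frac12\|A^{s/2}\sigma\|^2$. By the Modica--Mortola lower bound \cite{MM} and the lower semicontinuity of the last term, data are well prepared in the sense of \cite{RS} exactly when $\cI_\eps\to0$. The \emph{standard data} are $u_0^\eps=\tanh(\sqrt2\,\vartheta/\eps)$ and $\sigma_0^\eps=\bar\sigma_0$, where $\vartheta$ is a smooth truncation of $r$. They satisfy $\cI_\eps\le C\eps$.

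We fix a regular solution on $[0,T]$ and write $u,\sigma,v,\Psi$ for the diffuse solution. By \eqref{apriori}, Section \ref{energies} applies at each time with uniform constants. Let $B$ be the velocity of the tubular coordinates,
\[
B=(\partial_t\Phi)\circ\Phi^{-1}=V\nu+r\,\partial_t\nu\qquad\text{for }|r|\le4r_0,
\]
cut off so that it vanishes for $|r|\ge5r_0$. For $|r|\le4r_0$ we have $B\cdot\nabla r=V(y)$, and the tangential part of $B$ is $O(r)$. Put
\[
D_t=\partial_t+B\cdot\nabla,\qquad D=\|D_tu\|_{-s}.
\]
Then $D_t\bar u=0$ and $\partial_tU=\zeta_1D_tu$. Equation \eqref{Psi} reads
\begin{equation}\label{vv}
v=\Psi-L^{-1}D_tu+L^{-1}(B\cdot\nabla u),\qquad\bar v=\bar\Psi+L^{-1}(B\cdot\nabla\bar u).
\end{equation}
If $\phi\in L^2(0,T;H^s_n)$ and $D_t\phi\in L^2(\Om\times(0,T))$, composition with the flow of $B$ gives
\begin{equation}\label{transport}
\frac d{dt}\io e\,\phi=\langle D_tu,\phi\rangle+\io e\,(D_t\phi+\phi\dv B).
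\end{equation}

\subsection{The nonlocal terms}

We shall test \eqref{vv} with $Y\cdot\nabla u$, where $Y=f\xi$ or $Y=B$. The three lemmas below treat the three terms of $v$, beginning with the last. Set
\[
\cQ(Y)=\langle L^{-1}(B\cdot\nabla u),Y\cdot\nabla u\rangle-\langle L^{-1}(B\cdot\nabla\bar u),Y\cdot\nabla\bar u\rangle .
\]

\begin{lemma}\label{quadratic}
Let $Y=fY_0$, where either $Y_0=\xi$ and $f\in C^1(\Sigma)$, or $Y_0=B$ and $f=1$. Then $|\cQ(Y)|\le C\|f\|_{C^1}(\cE+\eps^\alpha)$.
\end{lemma}
\begin{proof}
Let $s\ge1$ and insert $u=\bar u+e$. The terms linear in $e$ are at most $C\|f\|_{C^1}\|e\|_{L^1}$, by Lemma \ref{layer}(iii). The quadratic term is at most $C\|f\|_{C^1}\|e\|^2$.

Let $s<1$. Extend $f$ to $\Om$, independently of $r$ on $\{|r|\le4r_0\}$, so that $Y\cdot\nabla u=Y_0\cdot\nabla(fu)$. Put $V_0=Y_0\cdot\nu|_\Gamma$ and $\beta=c_s^{-1}\zeta V_0VJ$. By \eqref{symbol}, the operators
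\[
(Y_0\cdot\nabla)^*L^{-1}B\cdot\nabla\qquad\text{and}\qquad-J^{-1}\zeta_1\partial_r\mathcal K_\beta\partial_r\zeta_1
\]
both have principal symbol $V_0V|\varrho|^{2-2s}$ up to second order at the conormal bundle. Apply Lemma \ref{conormal} to their difference.

A bilinear form that is bounded on $L^p\times L^{p'}$ for $p=1,2,\infty$ changes by $O(\|e\|_{L^1}+\|e\|^2)=O(\cE)$ when $(\bar u,\bar u)$ is replaced by $(u,u)$. This covers $A_0$, which has order $1-2s<0$. It also covers the terms in which $Y_i\cdot\nabla$ falls on $f$. The remaining terms $\langle A_{ij}Y_j\cdot\nabla u,fY_i\cdot\nabla u\rangle$ vanish for $\bar u$, and they are $O(\|f\|_{C^1}\cR)$ by Lemma \ref{tangent}.

In the form defined by $\mathcal K_\beta$, we may replace $\zeta_1u$ by $U$ and $\zeta_1\bar u$ by $\bar U$. The difference is a fixed smooth function, so the cost is $C\|f\|_{C^1}\|e\|_{L^1}$. We may also commute $f$ with $P_\ell$. Indeed, by \eqref{comm} the commutator gives a form of norm at most $C\|f\|_{C^1}\int_0^1\ell^{2s-2}d\ell$ on $L^p\times L^{p'}$. Hence
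\begin{equation}\label{Qmodel}
\cQ(Y)=\int_0^1\ell^{2s-1}I_\ell\,d\ell+O(\|f\|_{C^1}\cE),\quad I_\ell=\int_\cZ f\beta\big[(\partial_rZ_\ell)^2-(\partial_r\bar Z_\ell)^2\big].
\end{equation}

For $\ell\le\eps$, Lemma \ref{residual} gives $|I_\ell|\le C\|f\|_{L^\infty}/\ell$. This range contributes $C\|f\|_{L^\infty}\eps^\alpha$. For $\ell\ge\eps$ use
\[
\ell(\partial_rZ_\ell)^2=\partial_r\big(Z_\ell-\tfrac13Z_\ell^3\big)-R_\ell\,\partial_rZ_\ell ,
\]
and the same identity for $\bar Z_\ell$, which has no remainder. Integration by parts in $r$, \eqref{eLp} and \eqref{R2} give $|I_\ell|\le C\|f\|_{L^\infty}(\cE/\ell+\eps/\ell^2)$. So for $1\le\lambda\le1/\eps$,
\begin{equation}\label{Qlarge}
\int_{\lambda\eps}^1\ell^{2s-1}|I_\ell|\,d\ell\le C\|f\|_{L^\infty}\big(\cE+\lambda^{2s-2}\eps^\alpha\big).
\end{equation}
Take $\lambda=1$.
\end{proof}

For the second term in \eqref{vv} we need a functional of $u$ whose gradient is close to $L^{-1}(f\xi\cdot\nabla u)$. If $s\ge1$, put $\cN(f)=0$. If $s<1$, let $b=J_0/c_s$ and $\beta_\ell=\zeta\,T_\ell(bf)$, and define
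\begin{gather*}
\lambda_\ell(r)=Q_\ell\big[\zeta(\tfrac13-\bar Z_\ell^2)+\tfrac\ell3\zeta'\bar Z_\ell\big],\qquad K_rf=\int_\eps^1\ell^{2s-2}\lambda_\ell(r)\,T_\ell^2(bf)\,d\ell,\\
\mathcal C(f)=\frac13\int_\eps^1\ell^{2s-2}\int_\cZ\beta_\ell Z_\ell R_\ell\;d\ell,\qquad\cN(f)=\mathcal C(f)-\int_\cZ\zeta_1e\,K_rf .
\end{gather*}
The subtracted term is the linear part of $\mathcal C(f)$ at $u=\bar u$. In both cases set
\[
\Pi(f)=2\io e\,\sS f+\cN(f).
\]
This is linear in $f$. We write $\nabla_u$ for the $L^2(\Om)$ gradient with respect to $u$.

\begin{lemma}\label{corrector}
We have $|\Pi(f)|+|\cN(f)|\le C\|f\|_{L^\infty}\cE$, and
\begin{align}
\|\nabla_u\Pi(f)-L^{-1}(f\xi\cdot\nabla u)\|_s&\le C\|f\|_{C^1}(\cE+\eps^\alpha)^{1/2},\label{Pia}\\
\Big|\Pi(f)-2\int_\Gamma hSf\Big|&\le C\|f\|_{C^1}\big(\cV^{1/4}\cR^{3/4}+\eps^\alpha\big),\label{Pib}\\
\Big|\Pi(f)-2\int_\Gamma hSf\Big|&\le C\|f\|_{C_*^{1-2s}}\cV^{\mu/2}\cE^{1-\mu/2}+C\|f\|_{H^{1-2s}}\sqrt{\eps\cR}.\label{Pic}
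\end{align}
\end{lemma}
\begin{proof}
\textbf{Size.} Let $s<1$. We have
\[
\lambda_\ell(0)=\frac16\int_\R\partial_r\big[\zeta\bar Z_\ell(1-\bar Z_\ell^2)\big]\,dr=0 .
\]
Hence $|\lambda_\ell(r)|\le C\min\{1,|r|/\ell\}$ and $\|K_rf\|_{L^\infty}\le C\|f\|_{L^\infty}$. By \eqref{R1},
\begin{equation}\label{Csize}
|\mathcal C(f)|\le C\|f\|_{L^\infty}\cV^{1/4}\cR^{3/4}.
\end{equation}
With Lemma \ref{layer}(iii), this proves the first claim for all $s$.

\textbf{Proof of \eqref{Pia}.} Since $2\sS f=L^{-1}(f\xi\cdot\nabla\bar u)$, we must compare $\nabla_u\cN(f)$ with $L^{-1}(\xi\cdot\nabla(f\zeta_1e))$. If $s\ge1$, the latter has norm at most $C\|f\|_{L^\infty}\|e\|$, and we are done.

If $s<1$, put $\mathcal T=J^{-1}\zeta_1\mathcal K_\zeta\,\partial_r\,b$, acting on functions supported in $\{|r|\le4r_0\}$. By \eqref{symbol} and Lemma \ref{conormal},
\begin{equation}\label{LT}
L^{-1}\xi\cdot\nabla-\mathcal T=A_0+\sum_iA_i\,Y_i\cdot\nabla,
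\end{equation}
with $A_0,A_i$ of order $-2s$. By Lemma \ref{tangent}, this operator sends $f\zeta_1e$ to a function of $H^s_n$ norm at most $C\|f\|_{C^1}\cE^{1/2}$.

Let $E_\ell=P_\ell(\zeta_1e)$. Differentiating $\cN(f)$ and using $\bar Z_\ell^2-Z_\ell^2=R_\ell+\ell\partial_rE_\ell$, we find
\[
\nabla_u\cN(f)=\frac{\zeta_1}J\int_\eps^1\ell^{2s-1}P_\ell\Big[\beta_\ell\partial_rE_\ell+\frac{\beta_\ell R_\ell}\ell+\frac13(\partial_r\beta_\ell)E_\ell\Big]d\ell .
\]
Therefore $\nabla_u\cN(f)-\mathcal T(f\zeta_1e)=J^{-1}\zeta_1\int_0^1\ell^{2s-1}P_\ell w_\ell\,d\ell$ for certain functions $w_\ell$. For $\ell\ge\eps$, \eqref{comm} and \eqref{R2} give
\[
\|w_\ell\|^2\le C\|f\|_{C^1}^2\big(\|e\|^2+\cR/\ell+\eps/\ell^2\big).
\]
For $\ell<\eps$ we have $w_\ell=-\zeta\partial_rP_\ell(bf(U-\bar U))$, so $\|w_\ell\|^2\le C\|f\|_{L^\infty}^2/\ell$. Now \eqref{square} proves \eqref{Pia}.

\textbf{Proof of \eqref{Pib}.} If $s\ge1$, then $\sS f$ is Lipschitz and Lemma \ref{basic} applies. Let $s<1$. Extending the integral that defines $K_rf$ down to $\ell=0$ changes it by $O(\|f\|_{L^\infty}\eps^\alpha)$. Call the result $K^0_rf$. The function $g=2\sS f-J^{-1}\zeta_1K_r^0f$ equals $2Sf$ on $\Gamma$. By \eqref{Csize} and Lemma \ref{basic}, it suffices to show that $\|g\|_{W^{1,\infty}}\le C\|f\|_{C^1}$. Write
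\[
\lambda_\ell=Q_\ell[\zeta\,\ell\partial_r\bar Z_\ell]+Q_\ell\big[-\tfrac23\zeta+\tfrac\ell3\zeta'\bar Z_\ell\big].
\]
The second summand is uniformly Lipschitz, and so is its contribution to $g$. The first contributes $J^{-1}\zeta_1\mathcal K_\zeta\partial_r(bf\bar U)$ to $J^{-1}\zeta_1K^0_rf$. Apply \eqref{LT} to $f\zeta_1\bar u$ and recall that $Y_i\cdot\nabla\bar u=0$. This shows that the last contribution differs from $2\sS f$ by operators of order $-2s$ applied to functions bounded by $C\|f\|_{C^1}$. Such terms lie in $C_*^{2s}\subset W^{1,\infty}$.

\textbf{Proof of \eqref{Pic}.} Let $e_r=(\chi-\bar u)(\cdot,r)$. By interpolation on $\Sigma$, H\"older's inequality and \eqref{moments},
\begin{align}
\int_{|r|<4r_0}|r|^\mu\|e_r\|_{B^\mu_{1,1}}dr
&\le C\int\big(|r|\|e_r\|_{L^1}\big)^{\frac\mu2}\|e_r\|_{L^1}^{1-\frac{3\mu}2}\big(|r|^{\frac12}\|e_r\|_{W^{1,1}}\big)^\mu dr\notag\\
&\le C\cV^{\mu/2}\cE^{1-\mu/2}.\label{besov}
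\end{align}
We split
\[
\io e\,\sS f-\int_\Gamma hSf=\int_\cZ\zeta e_r\,(S_r-S)f\,J_0+\io\zeta(u-\chi)\sS f+\io(1-\zeta)e\,\sS f .
\]
By Lemma \ref{layer}(ii), $\|(S_r-S)f\|_{C_*^{-\mu}}\le C|r|^\mu\|f\|_{C_*^{1-2s}}$, so \eqref{besov} controls the first term. The maximal estimate and \eqref{omega} bound the second by $C\|f\|_{H^{1-2s}}\sqrt{\eps\cR}$. The third is at most $C\|f\|_{C_*^{1-2s}}\sqrt{\cV\cR}$.

It remains to estimate $\cN(f)$ for $s<1$. Since $|\lambda_\ell|\le C(|r|/\ell)^\mu$ and $\mu<2s-1$, the family $|r|^{-\mu}K_r$ is also bounded in order $1-2s+\mu$. So \eqref{besov} controls $\int\zeta_1e_rK_rf$. For the other parts use $\|T_\ell(bf)\|_{L^\infty}\le C\ell^{1-2s}\|f\|_{C_*^{1-2s}}$. With \eqref{R1} and \eqref{omega}, this gives
\[
|\mathcal C(f)|+\Big|\int_\cZ\zeta_1(u-\chi)K_rf\Big|\le C\|f\|_{C_*^{1-2s}}\big(\cV^{1/4}\cR^{3/4}+|\log\eps|\sqrt{\eps\cR}\big).
\]
This suffices, because $\eps\log^2\eps\le C\eps^{\alpha'}\le C\cV$ and $\mu\le1/2$.
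\end{proof}

For the first term in \eqref{vv}, put $\tilde\cE(t)=\cI_\eps+\cE(t)+\int_0^t\cE$.

\begin{lemma}\label{nutrient}
The function $\bar\Psi$ is Lipschitz on $\bar\Om\times[0,T]$, and $\|\Psi-\bar\Psi\|_s^2\le C\tilde\cE$. For $Y$ as in Lemma \ref{quadratic},
\[
|\langle\Psi,Y\cdot\nabla u\rangle-\langle\bar\Psi,Y\cdot\nabla\bar u\rangle|\le C\|f\|_{C^1}\tilde\cE .
\]
\end{lemma}
\begin{proof}
The function $\bar u$ is the sum of a fixed element of $\bigcap_jH^j_n$ and a bounded function with compact support. Also $\partial_t\bar u$ is bounded in $C_*^{-1}$. So \eqref{sigma} and Lemma \ref{localize} bound $\bar\Psi$ in $C_*^{2s}$ and $\partial_t\bar\Psi$ in $C_*^{2s-1}$.

The same formula expresses $\Psi-\bar\Psi$ through functions of $A$ of order at most $-2s$, applied to $e(t')$, $t'\le t$, and to $\sigma_0^\eps-\bar\sigma_0$. Hence $\|\Psi-\bar\Psi\|^2_{H_n^{2s}}\le C\tilde\cE$. By Lemma \ref{localize} and duality, the $W^{1,1}$ norm of $\Psi-\bar\Psi$ on the tube is at most $C\t-free\cE$, where we mean $C\tilde\cE$. The difference to be estimated equals
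\[
-\io(\bar u+e)\dv\big((\Psi-\bar\Psi)Y\big)-\io e\,\dv(\bar\Psi Y),
\]
and the claim follows.
\end{proof}

\subsection{Convergence of the flows}

\begin{prop}\label{energyineq}
For all $t\in[0,T]$,
\[
M^\eps(u(t))-M^0(\bar u(t))-\io\bar\Psi(t)e(t)+\frac12\int_0^tD^2\le C\cI_\eps+C\int_0^t\cE+\int_0^t\cQ(B).
\]
\end{prop}
\begin{proof}
Expand $D^2$ and use $L^{-1}\dot u=\Psi-v$. This gives
\[
\frac d{dt}M^\eps(u)+D^2=\langle D_tu,\Psi\rangle+\langle\Psi-2v,B\cdot\nabla u\rangle+\|B\cdot\nabla u\|_{-s}^2 .
\]
By \eqref{GT}, $\frac d{dt}M^0(\bar u)=-2\gamma\int_\Gamma\kappa V=\langle\partial_t\bar u,\bar v\rangle$. So the regular solution satisfies the same identity, with $D_t\bar u=0$. Subtract the two. By \eqref{stressB}, \eqref{GT} and Lemma \ref{nutrient}, the middle terms differ by $O(\tilde\cE)$. By \eqref{transport} and Lemma \ref{nutrient},
\[
\langle D_tu,\Psi\rangle\le\frac d{dt}\io\bar\Psi e+\frac12D^2+C\tilde\cE .
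\]
Integrate in time.
\end{proof}

\begin{prop}\label{linearized}
Let $f\in W^{1,\infty}(0,T;C^2(\Sigma))$. Then $\Pi(f)$ is absolutely continuous in time, and for a.e.\ $t$
\[
\Big|\frac d{dt}\Pi(f)-\Pi(\dot f)-\gamma\int_\Gamma h\,\Delta_\Gamma f\Big|\le C\|f\|_{C^1}\Big(\tilde\cE+\eps^\alpha+D(\cE+\eps^\alpha)^{1/2}\Big).
\]
\end{prop}
\begin{proof}
Test the two equations \eqref{vv} with $f\xi\cdot\nabla u$ and $f\xi\cdot\nabla\bar u$, and subtract. By \eqref{stressf}, \eqref{GT} and Lemmas \ref{quadratic} and \ref{nutrient},
\[
\langle D_tu,L^{-1}(f\xi\cdot\nabla u)\rangle=\gamma\int_\Gamma h\,\Delta_\Gamma f+O\big(\|f\|_{C^1}(\tilde\cE+\eps^\alpha)\big).
\]
Next, $D_t\sS f=\sS\dot f+[B\cdot\nabla,L^{-1}](f\delta_\Gamma)$. The commutator has order $-2s$, so the last term is bounded by $C\|f\|_{L^\infty}$. The functional $\cN(f)$ depends on time only through $bf$ and through the smoothed functions $P_\ell U$, $\ell\ge\eps$. Thus \eqref{transport} and the first claim of Lemma \ref{corrector} give
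\[
\frac d{dt}\Pi(f)=\langle D_tu,\nabla_u\Pi(f)\rangle+\Pi(\dot f)+O(\|f\|_{L^\infty}\cE).
\]
Conclude by \eqref{Pia}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $d\ge2$, $s>1/2$ and $\alpha=\min\{1,2s-1\}$, and assume (H1). The limit problem has a unique regular solution on a maximal interval $[0,T_{\max})$, with $T_{\max}>0$.

For every $T<T_{\max}$ and $K>0$ there is $C$ with the following property. For all $\eps\in(0,1]$ and all data satisfying (H2), with $\cJ=\cI_\eps+\eps^\alpha$,
\begin{align}
\int_0^T\|u^\eps-\bar u\|_{L^1}\,dt+\sup_{[0,T]}|M^\eps(u^\eps)-M^0(\bar u)|&\le C\cJ,\label{main1}\\
\sup_{[0,T]}\big(\|u^\eps-\bar u\|_{L^1}^2+\|\sigma^\eps-\bar\sigma\|_s^2\big)&\le C\cJ,\label{main2}\\
\int_0^T\|v^\eps-\bar v\|_s^2\,dt&\le C\cJ^\alpha.\label{main3}
\end{align}
For well-prepared data the whole family therefore converges. At every $t<T_{\max}$ its energy measures converge on $\bar\Om$ to $2\gamma\,\delta_{\Gamma(t)}$.
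\end{theorem}
\begin{proof}
Take any regular solution on $[0,T]$ and put $\Theta(t)=\cJ+\int_0^t\cE$. By \eqref{defG}, $\cE(0)\le C\cJ$.

\textbf{The quadratic quantities.} We first show that
\begin{equation}\label{stage1}
\cR(t)+\|e(t)\|_{-s}^2+\int_0^tD^2\le C\Theta(t).
\end{equation}
Let $\Theta'(t)=\Theta(t)+(\Theta(t)\int_0^tD^2)^{1/2}$. Since $\dot e=D_tu-B\cdot\nabla e$ and $2s\ge1$,
\[
\frac12\frac d{dt}\|e\|_{-s}^2\le D\|e\|+C\|e\|^2 .
\]
Hence $\|e(t)\|_{-s}^2\le C\Theta'(t)$. For $f$ independent of time, Proposition \ref{linearized} gives $|\Pi(f)(t)|\le C\|f\|_{C^2}\Theta'(t)$. By \eqref{Pib}, at time $t$,
\begin{equation}\label{weak}
\Big|\int_\Gamma hSf\Big|\le C\|f\|_{C^2}\big(\Theta'+\cV^{1/4}\cR^{3/4}\big).
\end{equation}
By \eqref{limit}, $\bar\Psi+\gamma\dv\xi=-2SV$ on $\Gamma$. So \eqref{defG} and Lemma \ref{basic} give
\[
\cG=M^\eps(u)-M^0(\bar u)-\io\bar\Psi e-2\int_\Gamma hSV+O(\sqrt{\cV\cR}).
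\]
Combine this with Proposition \ref{energyineq}, Lemma \ref{quadratic}, and \eqref{weak} for $f=V(t)$. For a.e.\ $t$ we obtain
\[
\cR+\frac12\int_0^tD^2\le C\Theta'+C\cV^{1/4}\cR^{3/4}.
\]
By \eqref{interp} and Young's inequality, the last term is at most $\frac12\cR+C\Theta'$. Another use of Young's inequality proves \eqref{stage1} for a.e.\ $t$, and by continuity for all $t$.

\textbf{The linear quantities.} Let $0\le t_1<t_2\le T$ and $\tau=t_2-t_1\le1$. Let $F$ be smooth on $\Sigma\times[0,t_2]$ and supported in $t_1<t<t_2$, with $|F|\le1$. Solve the backward problem
\[
2S\dot f+\gamma\Delta_\Gamma f=F\quad\text{on }(0,t_2),\qquad f(t_2)=0 .
\]
By Lemma \ref{maxreg} with time reversed, $f\in W^{1,\infty}(0,t_2;C^2)$, and
\[
\|f\|_{L^\infty C_*^2}+\|\dot f\|_{L^\infty C_*^{1-2s}}+\|\dot f\|_{L^2H^{1-2s}}\le C
\]
independently of $F$. By interpolation, $\|f\|_{C^1}\le C\tau^{1/(2s+1)}$ on $(t_1,t_2)$.

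Integrate Proposition \ref{linearized} over $(0,t_2)$ and apply \eqref{Pic} to $\dot f$. We get
\begin{align*}
\Big|\int_0^{t_2}\!\!\int_\Gamma hF\Big|\le{}&C\cJ+C\int_0^{t_2}\|f\|_{C^1}(\tilde\cE+\eps^\alpha+D^2)\\
&+C\int_0^{t_2}\cV^{\mu/2}\cE^{1-\mu/2}+C\sqrt{\eps\Theta(t_2)} .
\end{align*}
By \eqref{stage1}, the interval $(0,t_1)$ contributes at most $C\Theta(t_1)$ to the two integrals on the right. Since $\int_{t_1}^{t_2}\cV\le C\tau\Theta(t_2)$, the interval $(t_1,t_2)$ contributes at most $C\tau^\theta\Theta(t_2)$, where $\theta=\min\{\mu/2,1/(2s+1)\}$.

Take the supremum over $F$. By Lemma \ref{height}, $\cE\le C(\|h\|_{L^1}+\cR)$. Using \eqref{stage1} once more,
\[
\Theta(t_2)\le C\Theta(t_1)+C\tau^\theta\Theta(t_2)+C\sqrt{\eps\Theta(t_2)} .
\]
Since $\eps\le\Theta(t_1)$, a fixed small $\tau$ gives $\Theta(t_2)\le C\Theta(t_1)$. After finitely many steps,
\begin{equation}\label{final}
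\Theta(T)\le C\cJ .
\end{equation}

\textbf{Conclusion.} The first term in \eqref{main1} is bounded by \eqref{final}. By \eqref{defG} and Lemma \ref{basic},
\[
|M^\eps(u)-M^0(\bar u)|\le C\cR+\gamma\Big|\int_\Gamma h\kappa\Big|.
\]
So the second term is bounded by \eqref{stage1} and by \eqref{weak} with $f=S^{-1}\kappa$.

Formula \eqref{sigma} gives $\|\sigma-\bar\sigma\|_s\le C(\cI_\eps+\sup_t\|e\|_{-s})$. With \eqref{eLp} and \eqref{stage1}, this proves \eqref{main2}.

By \eqref{vv}, $\|v-\bar v\|_s^2\le C(\tilde\cE+D^2+\|B\cdot\nabla e\|_{-s}^2)$. For $s\ge1$ the last term is at most $C\cE$. For $s<1$ it is at most $C(\eps^\alpha+\|e\|_{L^1}^\alpha)$. This follows from \eqref{uchi} and the inequality $\|w\|^2_{H^{1-s}}\le C\|w\|_{L^\infty}\|w\|_{L^1}^{2s-1}\|w\|_{BV}^{2-2s}$ for $w=\chi-\bar u$. Integration in time gives \eqref{main3}.

If $\cI_\eps\to0$, then $\fm-\gamma\xi\cdot\nabla\chi\to0$ in $L^1$ and $\chi\to\bar u$ in $L^1$. This identifies the limit of the energy measures.

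Two regular solutions with the same data are both limits of the flow from the standard data, so they coincide. With Theorem \ref{local}, this gives the maximal solution.
\end{proof}

\begin{theorem}\label{optimal}
In the setting of Theorem \ref{main}, let $T>0$ and $\cI_\eps\to0$. If $s<1$, assume in addition that $\cI_\eps=o(\eps^\alpha)$ and that $V$ does not vanish identically on $(0,T)$. Then
\[
\liminf_{\eps\to0}\eps^{-\alpha}\int_0^T\|u^\eps-\bar u\|_{L^1}\,dt>0 .
\]
In particular, for the standard data and a moving interface, this error is of exact order $\eps^\alpha$ for every $s>1/2$.
\end{theorem}
\begin{proof}
Let $\hat U=\bar U+\zeta_1(\hat u-\bar u)$, so that $|\hat U|\le1$ and $\|\nabla\hat U\|^2\le C/\eps$. Then
\[
c\sqrt\ell\le\|\bar U-Q_\ell\bar U\|\le2\|\hat U-\bar U\|+C\ell\eps^{-1/2}.
\]
Taking for $\ell$ a small multiple of $\eps$ gives $\|e\|_{L^1}\ge c\eps$ at every time. This settles $s\ge1$.

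Let $s<1$. We sharpen the estimate of $\cQ(B)$. Here $\beta=c_s^{-1}\zeta V^2J\ge0$ and $f=1$ in \eqref{Qmodel}. Put $n(t)=\frac4{3c_s}\int_\Gamma V^2$. Fix $\lambda\ge1$ and consider $\ell\le\lambda\eps$. All limits below are uniform in $t$ and $\ell$.

By the proof of Theorem \ref{main}, $\sup_t\cE\to0$. Recall that $q\cdot\nabla r\ge0$, and that $q=0$ where $|u|\ge1$ or $\zeta=0$. So \eqref{squares} gives
\[
\|(\partial_r\hat U)_-\|+\|\partial_r(U-\hat U)\|=o(\eps^{-1/2}).
\]
Let $\hat Z=P_\ell\hat U$. Then $\hat Z-\bar U\to0$ in $L^1$, and
\[
\|1-\hat Z^2\|_{L^2(\cZ_0)}\le C\|\omega\|+2\|\hat U-\hat Z\|\le C_\lambda\sqrt\eps .
\]
By \eqref{logistic},
\[
\ell(\partial_r\hat Z)^2\le\partial_r\big(\hat Z-\tfrac13\hat Z^3\big)+2(1-\hat Z^2)(\partial_r\hat Z)_- .
\]
Multiply by $\beta$ and integrate. Together with Lemma \ref{residual}, this gives
\[
\ell\int_\cZ\beta(\partial_rZ_\ell)^2\le\min\{n+o(1),\,C\ell/\eps\},\qquad\ell\int_\cZ\beta(\partial_r\bar Z_\ell)^2=n+o(1).
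\]
Thus $\ell I_\ell\le o(1)$ for $\ell\le\lambda\eps$, and $\ell I_\ell\le-n/2+o(1)$ for $\ell\le cn\eps$. Use \eqref{Qlarge} for the larger scales, and let $\lambda\to\infty$ after $\eps\to0$. We conclude that
\[
\cQ(B)\le C\cE-c\,n^{2s}\eps^\alpha+o(\eps^\alpha).
\]

Suppose that $\int_0^T\|e\|_{L^1}=o(\eps^\alpha)$ along a sequence. We have $\cE\le\cG+C\|e\|_{L^1}+\eps^{\alpha'}$ with $\alpha'>\alpha$. So Proposition \ref{energyineq} and \eqref{defG} give
\[
\cG(t)\le C\int_0^t\cG+C\|e(t)\|_{L^1}-c\,\eps^\alpha\int_0^tn^{2s}+o(\eps^\alpha).
\]
Multiply by $\exp(-Ct)$ and integrate over $(0,T)$. Since $n\not\equiv0$, we obtain $\int_0^T\cG<0$ for small $\eps$. This is impossible.
\end{proof}

We finally return to the setting of \cite{RS}, where (H1) is not assumed. Let $\bar\sigma_0\in H^s_n$ and $\cI_\eps\to0$. By \eqref{apriori} and \eqref{uchi}, $u^\eps$ is bounded in $H^1(0,T;H^{-s}_n)$ and in $L^\infty(0,T;H^\theta)$ for every $\theta<1/2$. Along a subsequence, $u^\eps\to\bar u$ in $C([0,T];H^\theta)$ for these $\theta$, and $v^\eps\rightharpoonup\bar v$ in $L^2(0,T;H^s_n)$. By \eqref{sigma}, $\sigma^\eps\to\bar\sigma$ and $\Psi^\eps\to\bar\Psi$ in $C([0,T];H^s_n)$. The limit satisfies \eqref{PDE}.

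\begin{theorem}\label{HP2}
Let $d\ge2$ and $s>1/2$. Suppose that on $[0,T^*]$ this limit has a closed interface $\Gamma(t)\subset\Om$ of class $C^3$ in space-time. Then \eqref{GT} holds for a.e.\ $t\le T^*$, and $v^\eps\to\bar v$ strongly in $L^2(0,T^*;H^s_n)$. For every $t\le T^*$ the energy measures converge to $2\gamma\,\delta_{\Gamma(t)}$.
\end{theorem}
\begin{proof}
The proofs of Lemmas \ref{basic} and \ref{stress} need only $\Gamma(t)\in C^3$. Let
\[
\delta(t)=\limsup_{\eps\to0}\cE(t)=\limsup_{\eps\to0}M^\eps(u^\eps(t))-M^0(\bar u(t))\ge0 .
\]
Let $f$ be bounded in $C^2(\Gamma(t))$ and measurable in time. Since $1-s<1/2$, we have $f\xi\cdot\nabla u^\eps\to2f\delta_\Gamma$ strongly in $L^2(0,T^*;H^{-s}_n)$. So \eqref{stressf} and Fatou's lemma give
\begin{equation}\label{defect}
\Big|\int_0^t\!\!\int_\Gamma(\bar v-\gamma\kappa)f\Big|\le C_f\int_0^t\delta .
\end{equation}
The energy identity reads $M^\eps(u^\eps(t))=M^\eps(u^\eps_0)+\int_0^t\langle L(\Psi^\eps-v^\eps),v^\eps\rangle$. It yields
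\begin{align*}
\lim_{\eps\to0}\Big(M^\eps(u^\eps(t))+\int_0^t\|v^\eps-\bar v\|_s^2\Big)&=M^0(\bar u_0)+\int_0^t\langle\partial_t\bar u,\bar v\rangle\\
&=M^0(\bar u(t))-2\int_0^t\!\!\int_\Gamma(\bar v-\gamma\kappa)V .
\end{align*}
By \eqref{defect} with $f=V$, we get $\delta(t)\le C\int_0^t\delta$. Hence $\delta=0$. Now \eqref{defect} gives \eqref{GT}, and the last display gives the strong convergence of $v^\eps$. The energy measures converge as in Theorem \ref{main}.
\end{proof}

\end{document}
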